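\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pres}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\Sol}{\mathrm{Sol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{On the Least Degree of an Existentially Closed Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of I.~Scott says that $0'$ is the least Turing degree which computes a countable existentially closed group. We give a short proof that starts from Turing machines and uses no group theory beyond presentations and permutations. It needs neither Higman's embedding theorem, nor the Novikov--Boone theorem, nor HNN extensions, nor Fra\"iss\'e limits.

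The same arguments identify the least degree of an existentially closed supergroup of a given finitely generated group. They also show that the degree previously proposed for this problem can be too small.
\end{abstract}

\maketitle

\section*{Overview of results}

The main theorem of \cite{Sco24} has two halves: every existentially closed group computes the halting problem, and the halting problem computes one such group. Both follow quickly once one knows that the consistency problem for finite systems of equations and inequations in groups has degree $0'$. The difficulty lies in this last fact, which is a form of the Novikov--Boone theorem.

We prove it directly, by writing down a system that is consistent exactly when a given computation does not halt. A word $w$ is represented by the relation $[a^w,b]=1$. The substitution $a\mapsto a^u$, $b\mapsto b^v$ turns this into the relation representing $uwv^{-1}$, and this is one move in Post's correspondence problem. Finitely many equations say that a substitution preserves relations, and explicit permutations supply the solutions that we need.

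\section*{Introduction}

The following notion goes back to W.~R.~Scott \cite{Sco51}.

\begin{defn}
A group $M$ is \emph{existentially closed} if it contains a solution of each finite system of equations and inequations, with parameters in $M$, that can be solved in a supergroup of $M$.
\end{defn}

By disjunctive normal form, one gets the same notion from arbitrary quantifier-free formulas. All existentially closed groups in this paper are countable.

These groups have long been studied through the word problems of their subgroups. By results of Neumann \cite{Neu73} and Macintyre \cite{Mac72a}, the finitely generated groups common to all of them are those with solvable word problem. Macintyre \cite{Mac72b} also showed that none of them is computable, and Ziegler \cite{Zie80} described their finitely generated subgroups in terms of a reducibility. I.~Scott located the least complexity of the groups themselves.

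\begin{mainthm}[\cite{Sco24}]
The quantifier-free diagram of any existentially closed group, under any enumeration, computes $0'$. Conversely, $0'$ computes the quantifier-free diagram of some existentially closed group.
\end{mainthm}

For the first half, \cite{Sco24} uses Higman's embedding theorem to obtain a finitely presented group with word problem of degree $0'$. One could appeal instead to a direct proof of the Novikov--Boone theorem, such as the streamlined one of Aanderaa and Cohen \cite{AC80} (see also \cite{Sim05}), which goes through modular machines, HNN extensions and Britton's lemma. Section \ref{coding} replaces all of this with three short lemmas, each proved in full. For the second half, \cite{Sco24} combines Ziegler's description of skeletons with an effective version of Fra\"iss\'e's theorem. We use a greedy construction.

Most of our ingredients are known separately.
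\begin{itemize}
\item Lemma \ref{post} is Post's simulation of machines by rewriting \cite{Pos47}, followed by the usual reduction to his correspondence problem \cite{Pos46}; compare \cite{FHS18}.
\item Coding a set by commutators, as in Lemma \ref{comm}, is an old device that also appears in \cite{Sco24}. Generating relators by substitutions is the idea behind endomorphic presentations, and Bartholdi \cite{Bar03} generates the commutator relators of wreath products in this way.
\item For the identity substitution, the equations of Lemma \ref{subst} are the mitosis relations of Baumslag, Dyer and Heller \cite{BDH80}. Expressing homomorphisms by such equations is familiar in the study of existentially closed groups (see \cite{Zie80,Hod85,HS88}), where they are usually solved in HNN extensions. We solve them with the Feistel permutation of cryptography. An earlier and different use of permutation groups to obtain unsolvable word problems is due to McKenzie and Thompson \cite{MT73}.
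\item The search in Section \ref{lower} is that of \cite[Section 4.1]{Sco24}. Section \ref{upper} is the standard Henkin construction, as in \cite{Mac72a,Hod85}; a version of it occurs inside the priority argument of \cite[Section 7]{Sco24}.
\end{itemize}
The simplification comes from the way the three lemmas combine in Proposition \ref{hard}, which we have not seen elsewhere.

There is a second reason to change the construction. The particular group $M_0$ used in \cite[Section 4.2]{Sco24} turns out not to be $0'$-computable. The same example refutes the relativisation stated in \cite[Section 5]{Sco24}, and we give a corrected one. We do not discuss the results of \cite{Sco24} on PA degrees and relatively atomic pairs.

Section \ref{background} fixes notation, Section \ref{coding} codes the halting problem, and Section \ref{proof} proves Theorem \ref{main}. Section \ref{super}, which is not needed for that proof, treats supergroups.

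\section{Background}\label{background}

We write $F(Z)$ for the free group on $Z$, and put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. Permutations act on the right. The halting set is $\emptyset'$ and its degree is $0'$. An oracle \emph{computes} a group $M$ if, for some enumeration of $M$, it decides which equations hold among the enumerated elements. This is the same as computing the quantifier-free diagram.

A \emph{system} is a finite set of equations $w=1$ and inequations $w\neq1$, where the $w$ are group words. It is \emph{consistent} if it has a solution in some group.

\begin{obs}\label{ce}
The set of inconsistent systems is c.e. If $T$ is a set of equations and inequations in letters $Z$, and each finite subset of $T$ is consistent, then $T$ holds in $\pres{Z}{\text{the equations of }T}$.
\end{obs}

\begin{proof}
A set $T$ fails in this group exactly when it contains an inequation $w\neq1$ such that $w$ is a product of conjugates of the relators and their inverses. Such a product shows that a finite subset of $T$ is inconsistent, and for finite $T$ we can search for one.
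\end{proof}

\section{Coding the halting problem in systems of equations}\label{coding}

This section is devoted to the following statement.

\begin{prop}\label{hard}
There is a computable sequence of systems $\Sigma_n$ such that $\Sigma_n$ is consistent iff $n\notin\emptyset'$.
\end{prop}

The first lemma expresses halting through two-sided multiplication in a free group.

\begin{lemma}\label{post}
There are a finite set $A$, elements $t,u_1,v_1,\dots,u_k,v_k$ of $F(A)$, and a computable sequence $s_n\in F(A)$ with the following property. If $R$ is the least subset of $F(A)$ that contains $t$ and is closed under the maps $w\mapsto u_iwv_i^{-1}$, then $s_n\in R$ iff $n\in\emptyset'$.
\end{lemma}

\begin{proof}
Take a Turing machine that reaches its halting state $h$ on input $n$ iff $n\in\emptyset'$. Write a configuration as a string ${\triangleright}\alpha z\beta{\triangleleft}$, where $z$ is the state, the tape is blank outside $\alpha\beta$, and the head is on the cell just after $\alpha$. Let $I_n$ be the initial configuration for input $n$. We use these rewriting rules:
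\begin{itemize}
\item for the instruction ``in state $z$, replace $\sigma$ by $\tau$ and enter state $z'$'', the rule $z\sigma\to\tau z'$ if the head moves right, and the rules $\rho z\sigma\to z'\rho\tau$, for all tape symbols $\rho$, if it moves left;
\item ${\triangleright}\to{\triangleright}\square$ and ${\triangleleft}\to\square{\triangleleft}$, where $\square$ is the blank;
\item $\rho h\to h$ and $h\rho\to h$, for each tape symbol or end marker $\rho$.
\end{itemize}
Until $h$ appears, a rule either performs the next step of the computation or displays another blank, and the next step can be performed once enough blanks are displayed. When $h$ appears, it can erase everything else. So $n\in\emptyset'$ iff $I_n\to^*h$, where $\to^*$ denotes rewriting in zero or more steps.

Let $A$ consist of the letters above and a new letter $\#$. Let the pairs $(u_i,v_i)$ be $(\ell,r)$ for each rule $\ell\to r$, and $(x,x)$ for each $x\in A$. Put $t=\#h$ and $s_n=I_n\#$. The elements of $R$ are the $UtV^{-1}$, where $(U,V)$ is a possibly empty coordinatewise product of pairs. Thus $s_n\in R$ iff some such product satisfies
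\begin{equation}\label{match}
U\#h=I_n\#V.
\end{equation}
No inverses occur here, so this is an equality of strings.

If $I_n=w_0\to w_1\to\dots\to w_m=h$, then each $(w_{j-1},w_j)$ is a product of pairs. Hence so is $(U,V)=(w_0\#\cdots\#w_{m-1},\,w_1\#\cdots\#w_m)$, which satisfies \eqref{match}.

Conversely, cut a product satisfying \eqref{match} at its factors $(\#,\#)$. This gives $U=U_1\#\cdots\#U_m$ and $V=V_1\#\cdots\#V_m$, where $U_j\to^*V_j$ and neither $U_j$ nor $V_j$ contains $\#$. Now \eqref{match} says that $U_1=I_n$, that $U_{j+1}=V_j$ for $j<m$, and that $V_m=h$. So $I_n\to^*h$.
\end{proof}

The second lemma stores an arbitrary subset of $F(A)$ in a group.

\begin{lemma}\label{comm}
For any $R\subseteq F(A)$, let
\[ G_R=\pres{A,a,b}{[a^w,b]=1\text{ for }w\in R}. \]
If $w\in F(A)\setminus R$, then $[a^w,b]\neq1$ in $G_R$.
\end{lemma}

\begin{proof}
Let $F(A)$ act on $F(A)\times\{1,2,3\}$ by right multiplication in the first coordinate. Let $a$ exchange $(1,1)$ with $(1,2)$, and let $b$ exchange $(f,2)$ with $(f,3)$ for every $f\notin R$. Then $a^w$ is the transposition of $(w,1)$ and $(w,2)$, and it commutes with $b$ iff $w\in R$. So we have an action of $G_R$ in which $[a^w,b]$ acts nontrivially for each $w\notin R$.
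\end{proof}

The third lemma says, with finitely many equations, that a substitution $\varphi$ preserves all relations. The obvious equations $x^q=\varphi(x)$ would say too much: they force $\varphi$ to be injective, which would let the moves of Lemma \ref{post} run backwards.

\begin{lemma}\label{subst}
Let $G=F(X)/N$ with $X$ finite, and let $\varphi_1,\dots,\varphi_k$ be endomorphisms of $F(X)$. The equations
\begin{equation}\label{mitosis}
[x^p,y]=1,\qquad x^{q_i}=x^p\,\varphi_i(x)\qquad(x,y\in X,\ 1\le i\le k)
\end{equation}
have a solution $p,q_1,\dots,q_k$ in a supergroup of $G$ iff $\varphi_i(N)\subseteq N$ for all $i$.
\end{lemma}

\begin{proof}
Given a solution, $G^p$ commutes elementwise with $G$, so $w\mapsto w^p\varphi_i(w)$ is a homomorphism from $F(X)$ to the supergroup. It agrees with $w\mapsto w^{q_i}$ on $X$, hence everywhere. So if $w=1$ in $G$, then $\varphi_i(w)=1$ in $G$.

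Conversely, suppose that each $\varphi_i$ induces an endomorphism of $G$. Embed $G$ in the symmetric group of the set $G\times G$ by letting $x$ act as $(f,g)\mapsto(fx,g)$. Define permutations
\[ p\colon(f,g)\mapsto(g,f),\qquad q_i\colon(f,g)\mapsto(g\,\varphi_i(f),\,f). \]
Then $x^p$ acts as $(f,g)\mapsto(f,gx)$, so it commutes with $G$. Both $xq_i$ and $q_i\,x^p\,\varphi_i(x)$ send $(f,g)$ to $(g\,\varphi_i(f)\varphi_i(x),\,fx)$, so \eqref{mitosis} holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hard}]
Use the notation of Lemma \ref{post}, and put $X=A\sqcup\{a,b\}$. Let $\varphi_i$ fix each letter of $A$ and send $a\mapsto a^{u_i}$ and $b\mapsto b^{v_i}$. For $w\in F(A)$ we have
\begin{equation}\label{move}
\varphi_i\bigl([a^w,b]\bigr)=[a^{u_iw},b^{v_i}]=[a^{u_iwv_i^{-1}},b]^{v_i}.
\end{equation}
Let $\Sigma_n$ be the system, in the unknowns $X\cup\{p,q_1,\dots,q_k\}$, consisting of \eqref{mitosis} and
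\[ [a^t,b]=1,\qquad[a^{s_n},b]\neq1. \]
It suffices to show that $\Sigma_n$ is consistent iff $s_n\notin R$.

Suppose that $\Sigma_n$ has a solution, and apply Lemma \ref{subst} to the group generated by the values of $X$. By \eqref{move}, the set of $w\in F(A)$ with $[a^w,b]=1$ in this group is closed under the maps $w\mapsto u_iwv_i^{-1}$. It contains $t$, and hence all of $R$, but it omits $s_n$.

Suppose that $s_n\notin R$. By \eqref{move}, each $\varphi_i$ sends the relators of $G_R$ to conjugates of relators. So Lemma \ref{subst} solves \eqref{mitosis} in a supergroup of $G_R$. There $[a^t,b]=1$ because $t\in R$, and $[a^{s_n},b]\neq1$ by Lemma \ref{comm}.
\end{proof}

\begin{rem}
The equations of $\Sigma_n$ do not depend on $n$. They present a group in which $[a^{s_n},b]=1$ iff $n\in\emptyset'$, so the Novikov--Boone theorem comes out as a by-product.
\end{rem}

\section{Existentially closed groups and the halting problem}\label{proof}

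\begin{theorem}[\cite{Sco24}]\label{main}
The quantifier-free diagram of any existentially closed group, under any enumeration, computes $0'$. Conversely, $0'$ computes the quantifier-free diagram of some existentially closed group.
\end{theorem}

\subsection{Computing $0'$ from an existentially closed group}\label{lower}

\begin{proof}[Proof of the first half]
Let $M$ be existentially closed. If $\Sigma_n$ has a solution in a group $H$, then it has one in the supergroup $M\times H$, and so in $M$. By Proposition \ref{hard}, therefore, $n\notin\emptyset'$ iff some tuple from $M$ solves $\Sigma_n$. With the diagram of $M$ we can search for such a tuple, while also waiting for $n$ to be enumerated into $\emptyset'$. Exactly one of the two searches succeeds.
\end{proof}

\subsection{Computing an existentially closed group from $0'$}\label{upper}

\begin{proof}[Proof of the second half]
Fix constants $C=\{c_0,c_1,\dots\}$ and unknowns $y_0,y_1,\dots$, and let $S_0,S_1,\dots$ be a computable list of all systems in these letters. We build consistent systems $\emptyset=T_0\subseteq T_1\subseteq\cdots$ in the letters $C$.

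At stage $j$, form $S_j^*$ by replacing the unknowns of $S_j$ with the first distinct constants that occur in neither $T_j$ nor $S_j$. If $T_j\cup S_j^*$ is consistent, \emph{accept} $S_j$ and put $T_{j+1}=T_j\cup S_j^*$. Otherwise put $T_{j+1}=T_j$. By Observation \ref{ce}, this construction is computable in $0'$, and $T=\bigcup_jT_j$ holds in
\[ M=\pres{C}{\text{the equations of }T}. \]

Read the constants of $S_j$ as elements of $M$. We claim that the following are equivalent:
\begin{enumerate}
\item[(a)] $S_j$ has a solution in a supergroup of $M$;
\item[(b)] $S_j$ is accepted;
\item[(c)] $S_j$ has a solution in $M$.
\end{enumerate}
Given (a), assign the solution to the constants chosen at stage $j$, and give all other constants their values in $M$. This solves $T_j\cup S_j^*$, so (b) holds. Given (b), $S_j^*$ holds in $M$, which gives (c). Clearly (c) implies (a).

Every element of $M$ is a word in $C$, so the equivalence of (a) and (c) says that $M$ is existentially closed. The equivalence of (b) and (c), applied to the systems $\{w=1\}$ with $w\in F(C)$, shows that $0'$ decides equality of words in $M$. Listing $F(C)$ and discarding each word that equals an earlier one in $M$, we obtain an enumeration of $M$ with $0'$-computable quantifier-free diagram.
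\end{proof}

\section{The least degree of an existentially closed supergroup}\label{super}

Let $G$ have a finite generating set $X$ and word problem $W(G)\subseteq F(X)$. Write $\Sol(G)$ for the set of systems, with the elements of $X$ as parameters, that can be solved in a supergroup of $G$.

In this section only, we use Schreier's amalgamation theorem \cite[Section IV.2]{LS77}: two groups with a common subgroup $G$ embed in a single group by maps that agree on $G$.

\subsection{The relativised theorem}

\begin{theorem}\label{rel}
The degree of $\Sol(G)$ is the least Turing degree that computes an existentially closed supergroup of $G$.
\end{theorem}

\begin{proof}
Let $M\geq G$ be existentially closed. By amalgamation, a system in $\Sol(G)$ has a solution in a supergroup of $M$, and hence in $M$. So $\Sol(G)$ is c.e.\ in the diagram of $M$. By Observation \ref{ce}, $S\notin\Sol(G)$ iff $S$ becomes inconsistent on adding finitely many equations and inequations in $X$ that are true in $G$. So the complement of $\Sol(G)$ is c.e.\ in $W(G)$, which the diagram of $M$ computes. Hence this diagram computes $\Sol(G)$.

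For the converse, run the construction of Section \ref{upper} with the letters of $X$ as additional constants, accepting $S_j$ when $T_j\cup S_j^*\in\Sol(G)$. In this test the $c_i$ count as unknowns. As before, $T$ holds in the resulting group $M$. Each equation or inequation in $X$ that is true in $G$ is accepted, so $X$ generates a copy of $G$ in $M$. Supergroups of $M$ are thus supergroups of $G$, and the rest of the proof is unchanged.
\end{proof}

\subsection{A group whose existentially closed supergroups compute $0''$}

\begin{prop}\label{example}
There is a finitely generated group $G$ with c.e.\ word problem such that every existentially closed supergroup of $G$ computes $0''$.
\end{prop}

\begin{proof}
Let $(W_e)_{e<\omega}$ be the standard list of c.e.\ sets. Take $G=G_R$ as in Lemma \ref{comm}, with $A=\{c,d\}$ and $R=\{d^ec^n:n\in W_e\}$. Since $R$ is c.e., so is $W(G)$.

Let $\psi_e$ fix $b$ and $c$, and send $d\mapsto1$ and $a\mapsto a^{d^e}$. It maps the set of relators of $G$ onto $\{[a^{d^ec^n},b]:n<\omega\}$. By Lemma \ref{comm}, these words are all trivial in $G$ iff $W_e=\omega$. So by Lemma \ref{subst}, the system \eqref{mitosis} for the single substitution $\psi_e$ lies in $\Sol(G)$ iff $W_e=\omega$. The set $\{e:W_e=\omega\}$ has degree $0''$, and Theorem \ref{rel} finishes the proof.
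\end{proof}

\begin{rem}
In \cite[Section 5]{Sco24}, the least degree in Theorem \ref{rel} is stated to be that of $K_{W(G)}$, the uniform join of the sets enumeration reducible to $W(G)$. For the group of Proposition \ref{example}, this set is c.e., so it computes no existentially closed supergroup. That $K_{W(G)}$ is a lower bound is not affected.

The same group embeds in the existentially closed group $M_0$ of \cite[Section 4.2]{Sco24}, which contains every finitely generated group with c.e.\ word problem. So every copy of $M_0$ computes $0''$. The effective Fra\"iss\'e theorem used there requires a procedure that halts \emph{only} on systems solvable over a given group, and this condition is not verified.
\end{rem}

\end{document}
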